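\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gg}{\mathring{G}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\Cyl}{\mathrm{Cyl}}

\title[Homotopy type from sparse random geometric graphs]{Recovering homotopy type from a sparse random geometric graph: the threshold and the scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the random geometric graph of radius $r$ on $n$ uniform points of a closed $d$-dimensional Riemannian manifold $M$. Gorski showed that if $\lam=nr^d$ exceeds the continuum percolation threshold $\lam_c$, then $H_1(M)$ is the cycle space of $G$ modulo the cycles of diameter $O(r|\log r|)$.

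We show that, under the same hypothesis, the Vietoris--Rips complex of the giant component in its graph metric is \emph{homotopy equivalent} to $M$ at scale $O(|\log r|)$. This order is optimal.

We also find the sharp constant in Gorski's theorem, answering his question. For $\pi_1(M)$, and for $H_1(M)$ with any coefficients, the critical diameter is $(d\xi+o(1))r|\log r|$, where $\xi$ is a correlation length depending only on $\lam$ and $d$.

Finally, we prove that inference from the graph is impossible for $\lam<\lam_c$: two manifolds with different first homology give graphs at total variation distance at most $\exp(-cn^{1/d})$.
\end{abstract}

\maketitle

\section{Introduction}

How much of the topology of a manifold is retained by a graph of bounded average degree built on a random sample from it? Let $M$ be a connected closed Riemannian manifold of dimension $d\ge2$ and volume $1$. The \emph{random geometric graph} $G_M(n;r)$ has as vertices $n$ independent uniform points of $M$, and its edges join the pairs with $d_M\le r$. Replacing the sample by a Poisson process of intensity $n$ gives the graph $G^n_M(r)$. We write $G$ for either graph, $d_G$ for graph distance, and $\Gg$ for the component of largest diameter. Edges are drawn in $M$ as geodesics.

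Put $\lam=nr^d$. The average degree is bounded in the \emph{thermodynamic regime}, where $\lam$ is of order one. A giant component appears when $\lam$ passes the critical intensity $\lam_c=\lam_c(d)$ of continuum percolation in $\R^d$.

Fix a nonzero commutative coefficient ring. Let $Z_1(G)$ be the cycle space of $G$, and let $Z_1^s(G)$ be the submodule generated by cycles of $d_M$-diameter at most $s$. Gorski \cite[Theorem 1]{Gor} proved that if $nr^d\ge\lam_0>\lam_c$, then for every $\kappa$ there is $Q'$ such that
\begin{equation}\label{eq:gorski}
H_1(M)\cong Z_1(G)/Z_1^{Q'r|\log r|}(G)\qquad\text{with probability }1-O(r^\kappa).
\end{equation}
He also showed that this fails in the thermodynamic regime when $Q'$ is small. His paper leaves three questions. Can higher-dimensional topology be recovered as well? Is there a critical value of $Q'$? Is recovery really impossible below $\lam_c$? We answer all three affirmatively.

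Let $\VR_s(\Gg)$ be the simplicial complex whose simplices are the sets of vertices of $\Gg$ with $d_G$-diameter at most $s$.

\begin{thm}\label{thm:homotopy}
Let $\lam_0>\lam_c$ and $\kappa>0$. There are $Q=Q(d,\lam_0,\kappa)<\infty$ and $s_0,r_0>0$, the last two depending also on $M$, with the following property. If $nr^d\ge\lam_0$ and $r\le r_0$, then with probability at least $1-r^\kappa$:
\begin{enumerate}
\item $\VR_s(\Gg)$ is homotopy equivalent to $M$ for every $s$ with $Q|\log r|\le s\le s_0/r$;
\item the natural map $\pi_1(\Gg)\to\pi_1(M)$ is surjective, and its kernel is normally generated by the closed walks with at most $3Q|\log r|$ edges.
\end{enumerate}
\end{thm}

On this event $\Gg$ is also the component of largest graph diameter, so the construction uses only the isomorphism type of $G$. It recovers all homology groups, all homotopy groups and the cohomology ring, in the same range of $\lam$ as \eqref{eq:gorski}.

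To state the sharp constant, consider the Gilbert graph on $\R^d=\R\times\R^{d-1}$. Its vertices form a Poisson process of intensity $\lam$, and its edges join points at distance at most $1$. Write points as $x=(x_1,x')$. A \emph{crossing} of the slab $[0,w]\times\R^{d-1}$ is a path in the slab from $\{x_1\le2\}$ to $\{x_1\ge w-2\}$. Put $\Cyl_w(y,R)=[0,w]\times\bar B(y,R)$ for $y\in\R^{d-1}$, and define the event
\[
F_w(y)=\left\{\begin{array}{c}\text{two crossings contained in }\Cyl_w(y,w^2)\text{ lie in different}\\ \text{components of the graph induced on }\Cyl_w(y,2w^2)\end{array}\right\}.
\]
We will show that for $\lam>\lam_c$ there is a \emph{correlation length} $\xi=\xi(\lam,d)\in(0,\infty)$ with
\begin{equation}\label{eq:xi}
\lim_{w\to\infty}-\frac1w\log\Prob(F_w(0))=\frac1\xi .
\end{equation}
Let $N^s$ be the normal subgroup of $\pi_1(\Gg)$ generated by the closed walks of $d_M$-diameter at most $s$.

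\begin{thm}\label{thm:sharp}
Fix $\lam>\lam_c$ and $a>0$. Let $r=(\lam/n)^{1/d}$ and $s=ar|\log r|$, and consider the natural maps
\[
\pi_1(\Gg)/N^s\to\pi_1(M),\qquad Z_1(G)/Z_1^s(G)\to H_1(M).
\]
\begin{enumerate}
\item If $a>d\xi$, both are isomorphisms with probability at least $1-r^{a/\xi-d-o(1)}$.
\item If $a<d\xi$, then with probability tending to $1$ neither is injective. Moreover, $\VR_{s'}(\Gg)$ is then not homotopy equivalent to $M$ for any $s'\le\frac23a|\log r|$.
\end{enumerate}
\end{thm}

In \cite[Section 12.2]{Gor}, $Y(r)$ denotes the least $a$ for which $Z_1^{ar|\log r|}(G)$ is the kernel of $Z_1(G)\to H_1(M)$, and it is asked whether $Y(r)$ converges to a constant. By Theorem \ref{thm:sharp}, $Y(r)\to d\xi$ in probability. The limit depends neither on the shape of $M$ nor on the coefficients. The last assertion of the theorem shows that the scale $|\log r|$ in Theorem \ref{thm:homotopy} is optimal.

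Our third theorem shows that no other method can work below $\lam_c$. Let $M_0=\R^d/\Z^d$. Let $M_1$ be the quotient of $\R^d$ by the group generated by $x\mapsto(x_1+1,-x_2,x_3,\dots,x_d)$ and the unit translations in directions $2,\dots,d$. Both are flat and have volume $1$, but $H_1(M_0;\Z)=\Z^d$ and $H_1(M_1;\Z)=\Z^{d-1}\oplus\Z/2$.

\begin{thm}\label{thm:sub}
Fix $0<\lam<\lam_c$ and let $r=(\lam/n)^{1/d}$. There is $c>0$ such that for large $n$, the laws of the isomorphism types of $G_{M_0}(n;r)$ and $G_{M_1}(n;r)$ are at total variation distance at most $\exp(-cn^{1/d})$.
\end{thm}

Thus every estimator of $H_1(M;\Z)$ based on the graph fails on one of these two manifolds with probability at least $\frac12-o(1)$.

\subsection{Proof outline}
Section \ref{sec:dist} shows that $d_G$ is nearly proportional to $d_M$ at every scale above $|\log r|$. Section \ref{sec:clique} shows that this local information determines the homotopy type of the Rips complex, which proves Theorem \ref{thm:homotopy}.

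Theorem \ref{thm:sharp} rests on the study of slabs in Section \ref{sec:slab}. A loop that is wide in some direction crosses many thin parallel slabs. If just one of them is well connected, the loop can be cut along it into narrower loops. The slabs are independent, and this gives the upper bound (Section \ref{sec:upper}). Conversely, two crossings that are not joined inside a slab can be closed up cheaply outside it. The resulting loop is detected by a cochain that vanishes on all smaller loops (Section \ref{sec:lower}).

Section \ref{sec:sub} proves Theorem \ref{thm:sub}. We take a Fourier transform in the counts of small components only, and treat the large components by a cluster expansion in a convolution algebra.

\subsection{Related work}
The closest work is \cite{Gor}, which builds on the homological percolation of Bobrowski and Skraba \cite{BS}. Dubin, Gorski and Michelen \cite{DGM} proved that the rescaled giant component converges to $M$ in the Gromov--Hausdorff sense. Together with Latschev's theorem \cite{Lat}, this already yields the homotopy type from $\VR_s(\Gg)$ when $s$ is a small multiple of $1/r$. The new point in Theorem \ref{thm:homotopy} is the optimal scale. The comparison with two Euclidean graphs in Section \ref{sec:dist} is the method of \cite{DGM}.

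Lemma \ref{lem:clique} is a local form of Latschev's theorem. Related quantitative versions appear in \cite{Maj,KMT}, and we include a short proof of the form we need. Its vertex removal step is a standard idea going back to Rips, and centers of mass were used for a similar purpose in \cite{AAF}. Bobrowski and Skraba \cite{BS26} recently proved a law of large numbers for a different extremal quantity, the largest multiplicative persistence in a random \v Cech filtration.

\section{Some facts about continuum percolation}

Except in Lemma \ref{lem:clique}, we rescale $M$ by $1/r$. Thus edges have length at most $1$ and the intensity is $\lam$. We write $\varrho=d_M/r$ for the rescaled distance and
\[
L=|\log r|.
\]
A \emph{chart} is a ball with normal coordinates for the rescaled metric. Constants $c,C>0$ may change from line to line.

We use two comparisons between the models. First, $G_M(n;r)$ is $G^n_M(r)$ conditioned on having $n$ vertices, so probabilities under the former are at most $C\sqrt n$ times those under the latter. Second, the factor $C\sqrt n$ improves to $C$ for an event determined by a region occupying a fraction $v\le\frac12$ of the volume. Indeed, on configurations with $j$ points in the region, the relative density is
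\[
\Prob(\mathrm{Poi}((1-v)n)=n-j)/\Prob(\mathrm{Poi}(n)=n)\le C.
\]

We also use the Mecke formula and the Harris inequality for Poisson processes \cite{LP}, and the following known results.

\begin{prop}\label{prop:known}
The Gilbert graph of intensity $\lam$ has the following properties. In (1)--(3), $\lam>\lam_c$.
\begin{enumerate}
\item \textup{(\cite[Proposition 2]{PP}; see also \cite[Chapter 10]{Pen}.)} Call a cube of side $w$ \emph{regular} if the graph induced on it has a component, called \emph{main}, that comes within distance $1$ of every face, while all other components have diameter less than $w/10$. For large $w$, a cube is irregular with probability at most $e^{-cw}$.
\item \textup{(\cite{YCG}; see \cite[Section 2]{DGM}.)} There is $\mu(\lam)\ge1$ such that for each $\eta>0$ the following holds for $|x-y|$ large. If $x$ and $y$ are added as vertices, the probability that they are connected with graph distance outside $[e^{-\eta},e^\eta]\,\mu(\lam)|x-y|$ is at most $e^{-c|x-y|}$. The function $\mu$ is continuous and nonincreasing, and $\mu(\lam)\to1$ as $\lam\to\infty$ \textup{\cite{DGM}}.
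\item \textup{(\cite[Lemma 3.3]{YCG}.)} For large $R$, the ball $B(0,R)$ misses the infinite component with probability at most $e^{-cR^{d-1}}$.
\item \textup{(\cite[Lemma 10.2]{Pen}.)} If $\lam<\lam_c$, then for large $\ell$ the component of a vertex added at the origin has more than $\ell$ vertices with probability at most $e^{-c\ell}$.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Section 3, Proposition 11]{Gor}}]\label{prop:gor}
For $\lam_0>\lam_c$ and $\kappa>0$ there is $K=K(d,\lam_0,\kappa)$ such that, for $nr^d\ge\lam_0$ and $r\le r_0(M,\lam_0,\kappa)$, the graph $G=G_M^n(r)$ has the following properties with probability at least $1-r^\kappa$. Every point of $M$ is within distance $KL$ of $\Gg$. Every other component has diameter at most $KL$. Any two vertices in one component with $\varrho(x,y)\le L^2$ satisfy $d_G(x,y)\le K(\varrho(x,y)+L)$.
\end{prop}

\section{Graph distance at logarithmic scale}\label{sec:dist}

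\begin{prop}\label{prop:dist}
Let $\lam_0>\lam_c$, $\kappa>0$ and $0<\eps<1$, and put $\bar\mu=\mu(\lam_0)+1$. There are $Q_0=Q_0(d,\lam_0,\kappa,\eps)$ and $\delta,r_0>0$, the last two depending also on $M$, such that the following holds. If $nr^d\ge\lam_0$ and $r\le r_0$, there is a deterministic $\mu\in[1,\bar\mu]$ such that with probability at least $1-r^\kappa$, the component $\Gg$ is $Q_0L$-dense in $M$, all other components have diameter at most $Q_0L$, and
\begin{equation}\label{eq:dist}
|d_G(x,y)-\mu\varrho(x,y)|\le\eps\varrho(x,y)+Q_0L\qquad\text{for all }x,y\in\Gg\text{ with }\varrho(x,y)\le\delta/r.
\end{equation}
\end{prop}

\begin{proof}
Consider first the Poisson model, and set $\mu=\mu(\lam)$. With $\mu(\infty)=1$, the function $\mu(\cdot)$ is continuous on $(\lam_c,\infty]$. Hence there are $\eta>0$ and a finite set $\Lambda\subset(\lam_c,\infty]$ such that for each $\lam\ge\lam_0$ we can pick $\lam_\pm\in\Lambda$ with
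\[
e^{(d+1)\eta}\lam_-\le\lam\le e^{-(d+1)\eta}\lam_+,\qquad e^{3\eta}\mu(\lam_-)\le\mu+\eps,\qquad e^{-3\eta}\mu(\lam_+)\ge\mu-\eps .
\]
Take $\delta$ so small that charts of radius $100\bar\mu\delta/r$ distort distance and volume by factors in $[e^{-\eta},e^\eta]$. Choose a bounded number of such charts whose centers are $\delta/r$-dense.

Let $G_\pm$ be the Gilbert graph of intensity $\lam_\pm$, dilated by $e^{\pm\eta}$. In each chart we can couple the graphs so that $G_-\subseteq G\subseteq G_+$. We omit $G_+$ if $\lam_+=\infty$. Apply Proposition \ref{prop:known}(2),(3), the Mecke formula and a union bound. Outside an event of probability $Cr^{-2d}e^{-cQ_1L}$, the following statements hold in every chart:
\begin{itemize}
\item vertices connected in $G_-$ with $|x-y|\ge Q_1L$ have $d_{G_-}(x,y)\le(\mu+\eps)\varrho(x,y)$;
\item vertices connected in $G_+$ with $|x-y|\ge Q_1L$ have $d_{G_+}(x,y)\ge(\mu-\eps)\varrho(x,y)$;
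\item every point is within distance $Q_1L$ of the infinite component of $G_-$.
\end{itemize}
Here $c$ depends only on $d,\Lambda,\eta$. Choose $Q_1$ so that the exceptional probability is $o(r^\kappa)$. Assume also the conclusion of Proposition \ref{prop:gor}, with $\kappa+1$ in place of $\kappa$.

Let $x,y\in\Gg$ with $\varrho(x,y)\le\delta/r$. Work in a chart whose center is within $\delta/r$ of $x$. The lower bound in \eqref{eq:dist} is trivial if $|x-y|<Q_1L$, and it follows from $d_G\ge\varrho$ if $\lam_+=\infty$. Otherwise take a shortest path from $x$ to $y$. If it leaves the chart, its length exceeds $\mu\varrho(x,y)$. If it does not, it is a path in $G_+$, and the second statement applies.

For the upper bound, take $\hat x,\hat y$ in the infinite component of $G_-$ within distance $Q_1L$ of $x,y$. Their components in $G$ have diameter greater than $KL$, so $\hat x,\hat y\in\Gg$. By Proposition \ref{prop:gor}, $d_G(x,\hat x)$ and $d_G(y,\hat y)$ are $O(L)$. So is $d_G(\hat x,\hat y)$ if $|\hat x-\hat y|<Q_1L$. In the remaining case $d_{G_-}(\hat x,\hat y)\le(\mu+\eps)\varrho(\hat x,\hat y)$. A path of this length cannot leave the chart, so it lies in $G$. This proves \eqref{eq:dist}.

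For $G_M(n;r)$ with $n\le r^{-d-1}$, apply the Poisson case with $\kappa+d+1$ in place of $\kappa$ and condition on the number of vertices. If $n>r^{-d-1}$, then with probability $1-O(e^{-c/r})$ every ball of radius $\eps/10$ contains a vertex. Following a geodesic in steps of length $1-\eps/5$ then gives $\varrho\le d_G\le(1+\eps)\varrho+1$ for all pairs, and we take $\mu=1$.
\end{proof}

\section{Clique complexes and the proof of Theorem \ref{thm:homotopy}}\label{sec:clique}

\begin{lemma}\label{lem:clique}
There is $t_0(M)>0$ such that the following holds for $0<t\le t_0$. Let $X\subset M$ be finite and $t/200$-dense for $d_M$. Let $\mathcal K$ be the clique complex of a graph on $X$ such that, for distinct $x,y$,
\[
d_M(x,y)\le0.995\,t\quad\Longrightarrow\quad x\sim y\quad\Longrightarrow\quad d_M(x,y)\le1.005\,t.
\]
Then there is a homotopy equivalence $\mathcal K\to M$ that takes each edge to the minimizing geodesic between its ends.
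\end{lemma}

\begin{proof}
We first show that, for each $p\in M$, the subcomplex $\mathcal K_p$ induced on $X\cap B(p,2t)$ is contractible. Use normal coordinates at $p$, scaled so that $t=1$. If $t_0$ is small, then points with $|x-y|\le0.99$ are adjacent, adjacent points have $|x-y|\le1.01$, and every point of $B(0,2)$ is within $0.01$ of $X$.

Remove the vertices of $\mathcal K_p$ in decreasing order of norm. Suppose that the next vertex $v$ has $|v|>0.4$. Choose $\hat v\in X$ within $0.01$ of $\frac78v$. Since $|\hat v|<|v|$, it has not been removed. If $u$ is $v$ or a remaining neighbor of $v$, then $|u|\le|v|<2$, and
\[
|u-\tfrac78v|^2=\tfrac78|u-v|^2+\tfrac18|u|^2-\tfrac7{64}|v|^2\le\tfrac78(1.01)^2+\tfrac1{16}<0.98^2.
\]
Hence $u$ is equal or adjacent to $\hat v$. The link of $v$ is therefore a cone, and removing $v$ preserves the homotopy type. When all remaining vertices have norm at most $0.4$, they span a nonempty simplex. So $\mathcal K_p$ is contractible.

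Write $z\in\mathcal K$ in barycentric coordinates $(z_v)$, and consider the open set
\[
E=\Big\{(p,z)\in M\times\mathcal K:\ \sum_vz_v\,d_M(p,v)^2<4t^2\Big\}.
\]
The fiber over $p$ deformation retracts onto $\mathcal K_p$. To see this, move $z$ linearly to the point obtained by deleting its coordinates outside $\mathcal K_p$ and renormalizing.

Next fix $z$, and a vertex $v_0$ with $z_{v_0}>0$. The fiber over $z$ contains $v_0$ and lies in $B(v_0,4t)$. For small $t_0$ this ball is strongly convex, and $p\mapsto\sum z_vd_M(p,v)^2$ is strictly convex on it. So this fiber is convex, hence contractible.

As $E$ is open in a product, both projections are Serre microfibrations: homotopies of discs can be lifted for a short time. A Serre microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma 2.2]{Wei}. Thus both projections are weak equivalences.

The center of mass $\beta(z)$, which minimizes $\sum z_vd_M(\cdot,v)^2$, is continuous in $z$ \cite{Kar}. The map $z\mapsto(\beta(z),z)$ is a section of $E\to\mathcal K$. Hence $\beta$ is a weak equivalence, and so a homotopy equivalence by Whitehead's theorem. It takes edges to minimizing geodesics.
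\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Apply Proposition \ref{prop:dist} with $\eps=1/1000$. Put $Q=1000\bar\mu Q_0$ and $s_0=\min(\delta,t_0)$. Let $QL\le s\le s_0/r$, so that $Q_0L\le s/(1000\mu)$.

By \eqref{eq:dist}, $\varrho(x,y)\le0.995s/\mu$ implies $d_G(x,y)\le s$. Conversely, if $d_G(x,y)\le s$, then $\varrho(x,y)\le s\le\delta/r$, and \eqref{eq:dist} gives $\varrho(x,y)\le1.005s/\mu$. Lemma \ref{lem:clique} with $t=rs/\mu$ now proves (1).

For (2), take $s=QL$. The equivalence $\VR_s(\Gg)\to M$ restricts to the natural map on $\Gg$. Replace each edge of $\VR_s(\Gg)$ by a shortest path in $\Gg$. The vertices of such a path span a simplex, so $\pi_1(\Gg)\to\pi_1(\VR_s(\Gg))$ is surjective. The replacement fixes $\Gg$ and turns the boundary of each triangle into a closed walk with at most $3s$ edges. So the kernel lies in the normal subgroup generated by such walks. All such walks are contractible in $M$ when $r$ is small, and (2) follows.
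\end{proof}

\section{Crossings of slabs}\label{sec:slab}

In Sections \ref{sec:slab}--\ref{sec:lower}, $\lam>\lam_c$ is fixed. The definitions and deterministic statements of this section apply to any locally finite graph in $\R^d$ whose edges have length at most $2$. In particular they apply to $G$ in a chart. They also apply to translated and rotated slabs. Probabilities refer to the Gilbert graph unless stated otherwise, and $w$ is large.

\subsection{Joining two crossings}
The \emph{block} with center $y\in\Z^{d-1}$ is the cube $[0,w]\times(y+[-w/2,w/2]^{d-1})$. The main component of a regular block contains a crossing. We use two further observations.
\begin{enumerate}
\item[(R1)] Suppose that $x$ lies on a path in the slab of diameter at least $w/2$, and that the block with center nearest to $x'$ is regular. Then $x$ belongs to its main component. Indeed, the path can be followed from $x$ to distance $w/10$ without leaving the block.
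\item[(R2)] The main components of two regular blocks with adjacent centers intersect. Indeed, one of them contains a path of diameter at least $w/2$ lying in both blocks.
\end{enumerate}

Say that the slab is \emph{tame at $y$} if every family of pairwise disjoint irregular blocks in $\Cyl_w(y,4w^2)$ has fewer than $\sqrt w$ members. By independence and Proposition \ref{prop:known}(1),
\begin{equation}\label{eq:tame}
\Prob(\text{not tame at }y)\le(Cw^{2d}e^{-cw})^{\sqrt w}\le e^{-c'w^{3/2}}.
\end{equation}
If the slab is tame at $y$, a maximal disjoint family shows that the centers of these irregular blocks lie in at most $\sqrt w$ balls of radius $\sqrt d\,w$. This gives a third observation.
\begin{enumerate}
\item[(R3)] If the slab is tame at $y$, every interval in $[0,3w^2]$ of length at least $w^2/10$ contains a number $h$ such that all blocks with centers $\tilde y$ satisfying $\big||\tilde y-y|-h\big|\le w$ are regular. Indeed, the excluded values of $h$ have measure $O(w^{3/2})$.
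\end{enumerate}
Say that the slab is \emph{sound at $y$} if it is tame at $y$ and $F_w(y)$ fails.

\begin{lemma}\label{lem:join}
Let $x$ and $\tilde x$ be vertices of two crossings. Suppose that the slab is sound at every $y\in\Z^{d-1}$ within distance $d$ of the segment $[x',\tilde x']$. Then $x$ and $\tilde x$ are joined by a path in the slab that stays within distance $3w^2$ of the segment $[x,\tilde x]$.
\end{lemma}

\begin{proof}
For each such $y$, choose $h\in[w^2/4,w^2/2]$ as in (R3). The regular blocks at this radius lie in $\Cyl_w(y,w^2-1)$, and each contains a crossing. Since $F_w(y)$ fails, all crossings in $\Cyl_w(y,w^2)$ belong to one component $K_y$ of the graph on $\Cyl_w(y,2w^2)$. For adjacent $y$ and $\tilde y$, the components $K_y$ and $K_{\tilde y}$ therefore share a crossing.

Let $y$ be the lattice point nearest to $x'$. If the crossing through $x$ stays in $\Cyl_w(y,w^2)$, then $x\in K_y$. Otherwise, follow it from $x$ until it comes within $2$ of the radius $h$. By (R1) it there meets the main component of a regular block, so again $x\in K_y$. The same holds for $\tilde x$. Now follow a nearest-neighbor lattice path along $[x',\tilde x']$.
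\end{proof}

\subsection{The correlation length}

\begin{prop}\label{prop:xi}
The limit \eqref{eq:xi} exists, with $0<\xi<\infty$. Moreover, $\Prob(\text{not sound at }y)=e^{-w/\xi+o(w)}$.
\end{prop}

\begin{proof}
Let $\alpha(w)=-w^{-1}\log\Prob(F_w(0))$. If all blocks with $|y|\le w^2+d$ are regular, then (R1) and (R2) rule out $F_w(0)$. Hence $\alpha(w)\ge c$.

On the other hand, take two rows of cubes of side about $1/(4d)$ running across the slab, at distance $10$ from each other. Require every cube to be occupied and the rest of $\Cyl_w(0,20)$ to be empty. This forces $F_w(0)$, so $\alpha(w)\le C$. By \eqref{eq:tame}, the probability of not being sound at a given point thus lies between $\Prob(F_w(0))$ and $2\Prob(F_w(0))$.

Let $m$ be large and $m^2\le t\le m^4$. The slab of width $t$ contains $\lfloor t/m\rfloor$ consecutive slabs of width $m$, and a crossing of it contains a crossing of each of them. On $F_t(0)$, Lemma \ref{lem:join} shows that each thin slab is unsound at some lattice point with $|y|\le t^2+d$. By independence,
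\[
\Prob(F_t(0))\le\big(Ct^{2d}\,\Prob(F_m(0))\big)^{\lfloor t/m\rfloor},
\qquad\text{so}\qquad \alpha(t)\ge\alpha(m)-\frac{C\log m}{m}.
\]
Any $t\ge m^2$ can be reached from $m$ by steps $m_i\to m_{i+1}\in[m_i^2,m_i^4]$, and the errors sum to $O(\log m/m)$. Thus $\liminf_t\alpha(t)\ge\alpha(m)-O(\log m/m)$. Letting $m\to\infty$ gives $\liminf\alpha\ge\limsup\alpha$.
\end{proof}

\subsection{Transfer to the manifold}\label{sec:transfer}
From now on we take thin slabs of width
\[
m=L^{1/4}
\]
and charts of radius $L^3$. In such a chart the metric tensor is $\delta_{ij}+O(r^2L^6)$. Construct the vertices of $G^n_M(r)$ in the chart, and a Euclidean Poisson process of intensity $\lam$, from one Poisson process on $\R^d\times[0,\infty)$ by keeping the points below the respective intensities.

A \emph{defect} is a point of the chart that belongs to only one of the two processes, or a pair of points of the Euclidean process in the chart whose distance is within $r^{3/2}$ of $1$. The two graphs agree on any region without defects. The expected number of defects is $O(r^{3/2}L^{3d})$, so
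\begin{equation}\label{eq:defect}
\Prob(\text{the chart has a defect})\le r.
\end{equation}
The coupled processes are independent on disjoint regions.

Since $\log L=o(m)$ and $m=o(L)$, Proposition \ref{prop:xi} and \eqref{eq:defect} give the following bound for either graph. For a slab of width $m$ at distance $O(L^2)$ from the origin,
\begin{equation}\label{eq:thin}
\Prob\big(\text{it is unsound at some lattice point with }|y|\le CL^2\big)\le e^{-m/\xi+o(m)}.
\end{equation}

\section{Cutting loops: the proof of Theorem \ref{thm:sharp}(1)}\label{sec:upper}

\begin{prop}\label{prop:cut}
Fix $0<a'<a$ and $Q_1<\infty$. With probability at least $1-r^{a'/\xi-d-o(1)}$, every closed walk in $G$ of diameter at most $Q_1L$ is homotopic in $G$ to a product of conjugates of closed walks of diameter at most $aL$.
\end{prop}

\begin{proof}
Put $w=a'L$, and choose $\theta>0$ with $(1+\theta)(a'+3\theta)<a$. Choose a finite set $\mathcal U$ of unit vectors such that every bounded set in $\R^d$ has diameter at most $1+\theta$ times its largest width in a direction from $\mathcal U$.

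Take charts centered at $O(r^{-d})$ points forming a $1$-dense subset of $M$. In each chart, consider the slabs $\{b\le x\cdot u\le b+w\}$ for $u\in\mathcal U$ and integers $|b|\le L^2$. Each contains $\lfloor w/m\rfloor$ consecutive thin slabs. By \eqref{eq:thin} and independence, except with probability $e^{-w/\xi+o(L)}$, one of these is sound at every lattice point with $|y|\le L^2$.

This event is determined by a single chart, so the bound also holds for $G_M(n;r)$. By a union bound, with probability at least $1-r^{a'/\xi-d-o(1)}$ such a thin slab exists for every chart, $u$ and $b$. Assume this from now on.

Let $\gamma$ be a closed walk of diameter at most $Q_1L$, viewed in a chart centered within distance $1$ of it. Suppose that its width in some direction $u\in\mathcal U$ exceeds $w+2\theta L+1$. Choose an integer $b$ such that $\gamma$ extends at least $\theta L$ beyond each side of $\{b\le x\cdot u\le b+w\}$. Let $\Sigma$ be the sound thin slab inside this slab.

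The walk $\gamma$ passes alternately from one side of $\Sigma$ to the other, and each passage contains a crossing of $\Sigma$. Choose a vertex on each of these crossings, say $v_1,\dots,v_j$ in cyclic order, and put $v_{j+1}=v_1$. The portion $\gamma_i$ of $\gamma$ from $v_i$ to $v_{i+1}$ avoids one of the two sides of $\Sigma$.

By Lemma \ref{lem:join}, there are paths $\sigma_i$ in $\Sigma$ from $v_1$ to $v_i$ that stay within $3m^2$ of the convex hull of $\gamma$. Take $\sigma_1=\sigma_{j+1}$ trivial. Up to conjugation, $\gamma$ is the product of the closed walks
\[
\sigma_i\gamma_i\sigma_{i+1}^{-1},\qquad 1\le i\le j.
\]
Each of them is narrower than $\gamma$ by at least $\theta L$ in direction $u$, and is wider by at most $6m^2$ in any other direction. As $m^2=o(L)$, the sum of the widths over $\mathcal U$ has decreased by at least $\theta L/2$.

Repeat the operation on the new walks. The initial sum is $O(L)$, so the process stops after a bounded number of rounds, and all walks stay within $O(L)$ of the center of the chart. The final walks have diameter at most $(1+\theta)(w+2\theta L+1)+O(1)\le aL$.
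\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Apply Theorem \ref{thm:homotopy}(2) and Proposition \ref{prop:dist} with $\kappa=a/\xi$. Outside an event of probability $O(r^{a/\xi})$, the map $\pi_1(\Gg)\to\pi_1(M)$ is surjective, its kernel is normally generated by walks of diameter $O(L)$, and all other components have diameter $O(L)$.

Form a $2$-complex $G^s$ by attaching a disc to $G$ along every closed walk of diameter at most $aL$. These walks are contractible in $M$, so the natural map extends to $G^s$. By Proposition \ref{prop:cut}, the component of $G^s$ containing $\Gg$ has fundamental group $\pi_1(\Gg)/N^s\cong\pi_1(M)$, and its other components are simply connected. The Hurewicz and universal coefficient theorems give $H_1(G^s)\cong H_1(M)$ for any coefficients.

Every element of $Z_1(G)$ is a linear combination of simple cycles in its support. Hence $H_1(G^s)=Z_1(G)/Z_1^s(G)$. Letting $a'\uparrow a$ gives the stated probability.
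\end{proof}

\section{Irreducible loops: the proof of Theorem \ref{thm:sharp}(2)}\label{sec:lower}

Fix $a<a'<d\xi$, and put
\[
t=a'L,\qquad R=(t+6)^2,\qquad W=\Cyl_t(0,2R).
\]
A \emph{traverse} is a path whose first vertex has $x_1<0$, whose last vertex has $x_1>t$, and whose other vertices, forming its \emph{interior}, lie in $\Cyl_t(0,R)$. Call a chart \emph{obstructed} if the graph in it has the following properties.
\begin{enumerate}
\item[(O1)] There are traverses $P_1,P_2$ whose interiors lie in different components of the graph on $W$.
\item[(O2)] Their first vertices are joined in $\{x_1<0\}\cap B(0,5R)$, and their last vertices are joined in $\{x_1>t\}\cap B(0,5R)$. The component containing them has diameter at least $R$.
\item[(O3)] The slab $[0,t]\times\R^{d-1}$ is tame at $0$.
\end{enumerate}

\begin{lemma}\label{lem:obstructed}
For $G^n_M(r)$, each chart is obstructed with probability at least $e^{-t/\xi-o(t)}$, uniformly in its center.
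\end{lemma}

\begin{proof}
We first work with the Gilbert graph. The event $F_{t+6}(0)$ for the slab $[-3,t+3]\times\R^{d-1}$ implies (O1). So (O1) has probability at least $e^{-t/\xi-o(t)}$.

At the cost of a factor polynomial in $t$, we may fix $y_1,\dots,y_4\in\Z^{d-1}$ and require that $P_i$ start within distance $d$ of $(0,y_i)$ and end within distance $d$ of $(t,y_{i+2})$. Call this event $D$. Given the configuration in the slab $[0,t]\times\R^{d-1}$, it is increasing in the configuration outside the slab.

Put $\ell=t^{1/(2d)}$. With probability at least $\frac12$, all blocks of the slab $[-\ell,0]\times\R^{d-1}$ with centers $|y|\le3R$ are regular. By (R2), this implies the increasing event that one component of the graph on $[-\ell,0]\times B(0,4R)$ meets all these blocks.

Next tile $\{x_1<0\}$ by cubes of side $1/(4d)$. Require that every cube within distance $d\ell$ of $(0,y_1)$ or $(0,y_2)$ be occupied. This is also increasing, and has probability at least $e^{-C\sqrt t}$. Impose the two analogous events in $\{x_1>t\}$. Together with $D$, these four events imply (O2). By the Harris inequality, applied conditionally on the slab, (O1) and (O2) hold together with probability at least $e^{-t/\xi-o(t)}$. By \eqref{eq:tame}, we can add (O3) without changing this bound.

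It remains to show that defects are rare even on (O1). By Lemma \ref{lem:join}, (O1) forces each of the $\lfloor t/m\rfloor$ thin slabs to be unsound at some $|y|\le R+d$. A defect lies in one of $O(L^3)$ slabs $\{jm\le x_1\le(j+2)m\}$. Its presence there is independent of all but two of the thin slabs. Thus \eqref{eq:defect} and \eqref{eq:thin} give
\[
\Prob(\text{(O1) holds and there is a defect})\le CL^3\,r\,e^{-t/\xi+o(t)}.
\]
This is negligible, since $r=e^{-t/a'}$. In the absence of defects, the two graphs agree in the chart.
\end{proof}

In an obstructed chart, let $z$ be the closed walk that follows $P_1$, continues in $\{x_1>t\}$, returns along $P_2$, and closes up in $\{x_1<0\}$.

\begin{lemma}\label{lem:cochain}
Suppose that two charts with disjoint closures are obstructed. Then, almost surely, there is an integer $1$-cochain $\psi$ on $G$ that vanishes on all closed walks of diameter at most $aL$, and has $\psi(z)=\pm1$ for the walk $z$ of one of the charts.
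\end{lemma}

\begin{proof}
\emph{Step 1: a function on $W$.} Work in one obstructed chart. Let $O=\{x\in W:|x'|\ge1.5R\}$. This region has one connected piece if $d\ge3$, and an upper and a lower piece if $d=2$.

For each piece, at most one component of the graph on $W$ meets both that piece and $\Cyl_t(0,R)$. To see this, choose $h\in[1.2R,1.3R]$ as in (R3). By (R1), any such component contains the main component of a block at radius $h$, on the relevant side if $d=2$. By (R2), all these main components are connected to each other in $W$.

Consider the equivalence relation on the vertices in $W$ generated by adjacency and by lying in the same piece of $O$. We claim that the interiors of $P_1$ and $P_2$ are inequivalent. If not, take a shortest chain $K_0,\dots,K_j$ of components from one to the other in which consecutive members meet a common piece. By (O1), $j\ge1$. If $j\ge2$, then $K_1$ meets two different pieces, and hence meets $\Cyl_t(0,R)$. In either case $K_0$ and $K_1$ contradict the previous paragraph.

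Let $f$ be the indicator function of one of these two classes. We can choose the class so that $f=0$ on $O$ if $d\ge3$, and $f=0$ on the lower piece if $d=2$. On the upper piece $f$ is constant.

\emph{Step 2: a local cochain.} For an edge from $x$ to $y$ with $x,y\in W$ and $x_1\le t/2<y_1$, put $\phi(x,y)=f(x)=-\phi(y,x)$. Put $\phi=0$ on all other edges. Then $\phi(z)=\pm1$.

Let $\gamma$ be a closed walk of diameter at most $aL$ in the chart, with $|x'|\le2R$ at all its vertices. Since $a<a'$, it avoids $\{x_1<0\}$ or $\{x_1>t\}$. In the first case $\phi$ agrees along $\gamma$ with the coboundary of $-f\mathbf 1_{\{x_1\le t/2\}}$. In the second it agrees with the coboundary of $f\mathbf 1_{\{x_1>t/2\}}$. Hence
\begin{equation}\label{eq:local}
\phi(\gamma)=0.
\end{equation}

\emph{Step 3: extension to $M$.} Suppose that $f=0$ on all of $O$ in one of the two charts, and take $\psi=\phi$ for that chart. A walk of diameter at most $aL$ that uses an edge with $\phi\ne0$ has a vertex in $W\setminus O$. So \eqref{eq:local} applies to it.

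Otherwise $d=2$, and $f=1$ on the upper piece in both charts. In each chart take the ray going upward from $(t/2,-1.75R)$ to the boundary of the chart. Join the two rays outside the charts to form a simple arc $A$ in $M$, and co-orient it. Almost surely no vertex lies on $A$.

On edges with both ends in one of the two copies of $W$, let $\psi=\pm\phi$, with the sign matching the co-orientation of $A$. On all other edges, let $\psi$ be the signed intersection number with $A$. Then $\psi(z)=\pm1$.

Let $\gamma$ be a closed walk of diameter at most $aL$. If it has a vertex within distance $1.8R$ of the center of a chart, then $\psi=\pm\phi$ along $\gamma$, and \eqref{eq:local} applies. If it has none, then $\psi(\gamma)$ is the intersection number of $\gamma$ with $A$, because $f=1$ on the upper pieces and $\gamma$ can meet $A$ in $W$ only there. This number is zero, since $\gamma$ lies in a small ball that misses the endpoints of $A$.
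\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
There are $r^{-d+o(1)}$ charts with disjoint closures. In the Poisson model they are obstructed independently, each with probability at least $r^{a'/\xi+o(1)}$. Since $a'<d\xi$, at least two are obstructed except with probability $\exp(-r^{-c})$. This bound survives the factor $C\sqrt n$, so the same holds for $G_M(n;r)$.

Take $\psi$ and $z$ from Lemma \ref{lem:cochain}. With high probability $z\subset\Gg$, by (O2) and Proposition \ref{prop:dist}. The walk $z$ lies in a chart, so it is contractible in $M$. But $\psi$ induces homomorphisms on $\pi_1(\Gg)/N^s$ and on $Z_1(G)/Z_1^s(G)$ that take the value $\pm1$ on $z$. Thus neither natural map is injective.

Finally, let $1\le s'\le\frac23aL$; for $s'<1$ the Rips complex is disconnected. Replacing edges of $\VR_{s'}(\Gg)$ by shortest paths turns boundaries of triangles into walks of diameter at most $\frac32s'\le aL$. So both $\psi$ and the natural map $Z_1(\Gg;\mathbb Q)\to H_1(M;\mathbb Q)$ factor through $H_1(\VR_{s'}(\Gg);\mathbb Q)$. The resulting map to $H_1(M;\mathbb Q)$ is surjective by Theorem \ref{thm:homotopy}(2), and it kills the nonzero class of $z$. Hence the first Betti number of $\VR_{s'}(\Gg)$ exceeds that of $M$.
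\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

Fix $\lam<\lam_c$ and a large integer $\ell$, to be chosen below. Put $k=\lfloor1/(r\ell)\rfloor$. The grid $k^{-1}\Z^d$ divides each of $M_0$ and $M_1$ into $k^d$ cubical \emph{cells}, whose rescaled side lies in $[\ell,2\ell]$. We work with the Poisson model until the last step.

Call a component \emph{small} if it has at most $\ell$ vertices, and \emph{large} otherwise. Let $\mathcal T$ be the finite set of isomorphism types of small components that occur with positive probability. Let $\nu=(\nu_\tau)_{\tau\in\mathcal T}$ count the small components by type, and let $G^>$ be the union of the large components.

Isomorphism types of finite graphs form a commutative monoid under disjoint union. Let $\mathcal A$ be its complex $\ell^1$ convolution algebra, and write $[H]\in\mathcal A$ for the point mass at $H$. For $\theta\in[-\pi,\pi]^{\mathcal T}$ and $j=0,1$, define
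\[
\Psi_j(\theta)=\E_{M_j}\big(e^{\mathrm i\theta\cdot\nu}[G^>]\big)\in\mathcal A .
\]
Note that $\|\Psi_j(\theta)\|\le1$.

\begin{lemma}\label{lem:smalltheta}
One can choose $\ell$ and $\delta>0$ so that, for large $n$, $\|\Psi_0(\theta)-\Psi_1(\theta)\|\le e^{-ck}$ whenever $\|\theta\|_\infty\le\delta$.
\end{lemma}

\begin{proof}
For a cell $i$, let $b_i$ be the indicator that it contains a vertex of a large component. Put
\[
g_i=\exp\Big(\mathrm i\sum_v\theta_{\tau(v)}/|\tau(v)|\Big),\qquad u_i=g_i(1-b_i)-1.
\]
The sum is over the vertices $v$ in cell $i$ whose component is small, $\tau(v)$ is the type of that component, and $|\tau(v)|$ is its number of vertices. Then $\prod_ig_i=e^{\mathrm i\theta\cdot\nu}$. The variables $b_i$ and $g_i$ depend only on the cells touching cell $i$.

For a set $B$ of cells, let $G_B^>$ be the union of the large components of the graph induced on those cells. If $B=\{i:b_i=1\}$, then $G_B^>=G^>$. Summing over the possible values of this set and expanding gives
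\[
e^{\mathrm i\theta\cdot\nu}[G^>]=\sum_B[G^>_B]\prod_{i\in B}g_ib_i\prod_{i\notin B}(1+u_i)=\sum_AV_A,
\qquad
V_A:=\sum_{B\subseteq A}[G^>_B]\prod_{i\in B}g_ib_i\prod_{i\in A\setminus B}u_i .
\]

Call two cells \emph{linked} if some cell touches both. A \emph{polymer} is a nonempty set of cells that is connected under linking. Two polymers are \emph{compatible} if no cell of one is linked to a cell of the other. The variable $V_A$ factors over the connected components of $A$, and the factors are independent. With $\omega(\gamma)=\E V_\gamma$, we obtain
\[
\Psi_j(\theta)=\sum_{\Gamma}\prod_{\gamma\in\Gamma}\omega(\gamma),
\]
where $\Gamma$ ranges over the families of pairwise compatible polymers in $M_j$.

We have $\|V_\gamma\|\le\prod_{i\in\gamma}(b_i+|u_i|)$, and each factor is at most $2$. By the Mecke formula and Proposition \ref{prop:known}(4), each factor has mean at most
\[
\eps:=\lam(2\ell)^d(2e^{-c\ell}+\delta).
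\]
A polymer contains at least $|\gamma|/5^d$ pairwise unlinked cells, whose factors are independent. Hence $\|\omega(\gamma)\|\le\beta^{|\gamma|}$ with $\beta=2\eps^{1/5^d}$. By choosing first $\ell$ and then $\delta$, we can make $\beta$ as small as we wish.

We now apply the cluster expansion (\cite{KP}; see \cite[Chapter 5]{FV}). It states that $\Psi_j=\exp(S_j)$ as formal power series in the weights, where
\[
S_j=\sum_{p\ge1}\frac1{p!}\sum_{\gamma_1,\dots,\gamma_p}\varphi(\gamma_1,\dots,\gamma_p)\prod_{q=1}^p\omega(\gamma_q).
\]
The Ursell coefficient $\varphi$ depends only on which pairs of polymers are incompatible, and it vanishes unless $\bigcup\gamma_q$ is connected. There are at most $C^h$ polymers of size $h$ through a given cell, with $C=C(d)$. So for $\beta$ small in terms of $d$, the Koteck\'y--Preiss criterion gives
\begin{equation}\label{eq:KP}
\sum_{p\ge1}\frac1{p!}\sum_{\gamma_1,\dots,\gamma_p}|\varphi(\gamma_1,\dots,\gamma_p)|\prod_{q=1}^p(e\beta)^{|\gamma_q|}\le k^d.
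\end{equation}
The series thus converges absolutely, and $\Psi_j=\exp(S_j)$ holds in the commutative Banach algebra $\mathcal A$.

By \eqref{eq:KP}, the terms with $\sum|\gamma_q|\ge k/20$ have total norm at most $k^de^{-k/20}$. Share each remaining term equally among the cells of $\bigcup\gamma_q$. The amount received by a given cell is determined by the cube of cells of radius $k/10+2$ around it. In both manifolds this cube is a copy of a Euclidean cube with its grid. So the amount is the same for every cell of $M_0$ and of $M_1$. The manifolds have equally many cells, and therefore $\|S_0-S_1\|\le2k^de^{-k/20}$. Finally,
\[
\|\Psi_0-\Psi_1\|\le\|\Psi_1\|\,\big(e^{\|S_0-S_1\|}-1\big)\le e^{-ck}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:largetheta}
If $\|\theta\|_\infty\ge\delta$, then $\|\Psi_j(\theta)\|\le e^{-cn}$ for $j=0,1$.
\end{lemma}

\begin{proof}
Pick $\tau$ with $|\theta_\tau|\ge\delta$, and place $cn$ disjoint balls of radius $\ell+2$ in $M_j$. Call a ball \emph{free} if its outer shell of thickness $1$ is empty, and the graph inside is either empty or a copy of $\tau$. The balls are free independently, with a fixed positive probability.

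Condition on the set of free balls and on the configuration outside them. This determines $G^>$. The free balls then contain a copy of $\tau$ independently, with a fixed probability $q\in(0,1)$. If $J$ is the number of free balls, it follows that
\[
\|\Psi_j(\theta)\|\le\E\,|1-q+qe^{\mathrm i\theta_\tau}|^{J}\le\E(1-c)^J\le e^{-c'n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By the two lemmas, $\|\Psi_0(\theta)-\Psi_1(\theta)\|\le e^{-ck}$ for all $\theta$. Fourier inversion gives, for every $\nu^*\in\Z^{\mathcal T}$,
\[
\sum_H\big|\Prob_{M_0}(\nu=\nu^*,\,G^>\cong H)-\Prob_{M_1}(\nu=\nu^*,\,G^>\cong H)\big|\le e^{-ck}.
\]
The pair $(\nu,G^>)$ determines the isomorphism type of $G$. Graphs with $n$ vertices give at most $(n+1)^{|\mathcal T|}$ values of $\nu$. The event of having $n$ vertices has the same probability on both manifolds, and this is at least $c/\sqrt n$. After conditioning on it, the total variation distance is at most $C\sqrt n\,(n+1)^{|\mathcal T|}e^{-ck}$. Since $k$ has order $n^{1/d}$, the theorem follows.
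\end{proof}

\section{Future directions}

Theorems \ref{thm:homotopy} and \ref{thm:sub} locate the threshold for inference at $\lam_c$, but they do not cover $\lam=\lam_c$ itself. The sharp constant in Theorem \ref{thm:sharp} concerns Riemannian diameter. For the complex $\VR_s(\Gg)$ we have determined only the order of the smallest successful scale.

The conjecture of \cite[Section 12.1]{Gor} predicts thresholds $\lam_{c,k}$ for giant $k$-cycles in the clique complex of $G$ itself. We have not proved it. Theorem \ref{thm:homotopy} shows that these thresholds are not needed for inference: every $H_k(M)$ can be recovered from the graph as soon as $\lam>\lam_c$.

\end{document}
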